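# Fixpoints in orthogonality models of linear logic without focus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore, Galal and Jafarrahmani proved that least and greatest fixpoints of types lift from a model of linear logic to its *focused* orthogonality categories. They left open whether finiteness spaces, which are not focused, model linear logic with fixpoints. We prove a lifting theorem for faithful functors that need not be fibrations. It extends their theorem to all stable orthogonalities, and it answers their question positively. Over the relational model we determine exactly which precise additive orthogonalities lift fixpoints. The exceptions are models of linear logic with no type of natural numbers. Finally, we show that all web models of Tasson and Walch have fixpoints, including finiteness spaces over a field and Köthe spaces.

## 1. Introduction

### Known results

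Ehrhard and Jafarrahmani interpreted linear logic with fixpoints in coherence spaces, in the category $\mathbf{Rel}$ of sets and relations, and in refinements of both by totality [EJ19, EJ21].

The general result to be improved is due to Fiore, Galal and Jafarrahmani [FGJ23]. For a *focused* orthogonality in the sense of Hyland and Schalk [HS03], initial algebras and final coalgebras lift to the orthogonality category. Hence, when the linear logic structure lifts, a model with fixpoints yields a model with fixpoints. Their proof uses the fact that the forgetful functor is a fibration. Santocanale, de Lacroix and Chichery [SLC23] prove related theorems for total categories of poset-valued functors, which are opfibrations. Later work [EJS25] treats non-wellfounded proofs.

For Ehrhard's finiteness spaces [Ehr05], Tasson and Vaux [TV18] constructed least fixpoints of a class of functors that includes the positive connectives. Whether finiteness spaces model the full logic is left open in [FGJ23]. Tasson and Walch [TW26] recently gave a uniform construction of web models of linear logic. I know of no previous solution of the finiteness space problem, and of no treatment of fixpoints of types for general web models.

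### New results

* **Theorem A** gives a necessary and sufficient condition for lifting an initial algebra, and a sufficient condition that is independent of the functor. A chain condition replaces the fibration hypothesis.
* **Theorem B** extends the main theorem of [FGJ23] from focused to stable orthogonalities, and to the slack category of an arbitrary orthogonality.
* **Theorem C** classifies the precise additive orthogonalities on $\mathbf{Rel}$ and decides the lifting problem for each. For every infinite cardinal $\kappa$, the orthogonality $|u\cap v|<\kappa$ gives a model of linear logic. This model has fixpoints **if and only if $\kappa=\omega$ or $\operatorname{cf}\kappa>\omega$**. The case $\kappa=\omega$ solves the finiteness space problem. The case $\kappa=\aleph_\omega$ shows that the focus hypothesis cannot simply be deleted.
* **Theorem D** shows that every web model of [TW26] is a model of linear logic with fixpoints. In general these models come with no base category to lift from.

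## 2. Definitions

Categories are locally small, and we use the axiom of choice.

**Models with fixpoints.** Following [FGJ23], a *model of linear logic with fixpoints* is a model of linear logic with a class $\mathcal F$ of mixed-variance functors such that:

* $\mathcal F$ contains the projections and the connectives, and is closed under composition;
* if $F\in\mathcal F$ is covariant in its last argument, then each $F(\vec Z,-)$ has an initial algebra and a final coalgebra, and the induced functors $\mu F$ and $\nu F$ of $\vec Z$ belong to $\mathcal F$.

The definition in [EJ21] also asks for strengths. These need no separate treatment, since parameterised fixpoints of strong functors are again strong [EJ21, Lemmas 5 and 6].

A functor on $\mathbf{Rel}$ is *locally continuous* if it preserves unions of increasing sequences of relations. These functors form a class $\mathcal F$ as above, and the inverses of their initial algebras are final coalgebras [SP82; Fio96, Chapter 7; EJ21].

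**Orthogonalities.** Fix objects $s,t$ of a category $\mathcal C$. An *orthogonality* is a family of relations ${\perp}\subseteq\mathcal C(s,c)\times\mathcal C(c,t)$ that is invariant under isomorphisms of $c$. It induces the usual operations $U\mapsto U^\perp$. A set is *closed* if $U=U^{\perp\perp}$.

Consider triples $(c,U,V)$ with $U\subseteq\mathcal C(s,c)$ and $V\subseteq\mathcal C(c,t)$. A morphism $(c,U,V)\to(d,U',V')$ is a map $f:c\to d$ with $fU\subseteq U'$ and $V'f\subseteq V$. Following [HS03]:

* the *slack* category $\mathbf S(\mathcal C)$ consists of the triples with $U\subseteq V^\perp$;
* the *tight* category $\mathbf T(\mathcal C)$ consists of the triples $(c,X,X^\perp)$ with $X$ closed. We denote such an object by $X$.

The tight category is the orthogonality category of [FGJ23]. For $U\subseteq\mathcal C(s,c)$ and $V\subseteq\mathcal C(d,t)$, put
$$[U,V]=\{f:c\to d\mid fu\perp v\text{ and }u\perp vf\text{ for all }u\in U,\ v\in V\}.$$
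The tight morphisms $X\to Y$ are the elements of $[X,Y^\perp]$.

The orthogonality is *stable* if
$$[U^{\perp\perp},V]=[U,V]\ \text{ for $V$ closed},\qquad [U,V^{\perp\perp}]=[U,V]\ \text{ for $U$ closed}.$$
This is the stability condition of [HS03] for implication, written without reference to monoidal structure.

The orthogonality is *focused* if $u\perp v$ depends only on the composite $vu$. In that case $[U,V]=\{f\mid Vf\subseteq U^\perp\}=\{f\mid fU\subseteq V^\perp\}$. So focused orthogonalities are stable.

## 3. A lifting theorem without fibrations

Let $p:\mathcal E\to\mathcal C$ be faithful. For $f:pX\to pY$, we write $f:X\to Y$ if $f$ underlies a morphism of $\mathcal E$. Call $p$ a *refinement* if:

* the objects over each $c$ form a poset $\mathcal E_c$ (a set), where $X\le X'$ means $\mathrm{id}_c:X\to X'$;
* for every isomorphism $i:c\to d$ and every $X\in\mathcal E_c$, there is $iX\in\mathcal E_d$ such that $i:X\to iX$ is an isomorphism of $\mathcal E$.

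The forgetful functors of $\mathbf S(\mathcal C)$ and $\mathbf T(\mathcal C)$ are refinements. A functor $\bar F$ *lifts* $F$ if $p\bar F=Fp$.

Say that $f:c\to pY$ is *liftable to $Y$* if $f:X\to Y$ for some $X\in\mathcal E_c$. We use two conditions.

**(Ch)** Each fibre has a least element and joins of nonempty chains. If $f:X_i\to Y$ for all members of a nonempty chain, then $f:\bigvee_iX_i\to Y$.

**(Dom)** For every $Y$ and every $f:c\to pY$, there is a monomorphism $m:c'\to c$ such that $fm$ is liftable to $Y$, and every $g$ for which $fg$ is liftable to $Y$ factors through $m$.

Thus (Dom) says that $f$ has a largest domain on which it is liftable. The fibrations used in [FGJ23] to lift initial algebras satisfy both conditions with $m=\mathrm{id}$, because there $f:X\to Y$ means $X\le f^*Y$.

**Theorem A.** *Let $p$ be a refinement satisfying* (Ch). *Let $\bar F$ lift an endofunctor $F$ that has an initial algebra $\alpha:Fa\to a$.*

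1. *The algebra $\alpha$ underlies an initial $\bar F$-algebra if and only if, for every $\bar F$-algebra $\delta:\bar FY\to Y$, the unique $F$-homomorphism $h:a\to pY$ is liftable to $Y$.*
2. *If $p$ satisfies* (Dom), *this condition always holds.*

*The dual statements hold for final coalgebras.*

*Proof.* (1) Necessity is clear. For sufficiency, define $\Phi(X)=\alpha(\bar FX)$ on $\mathcal E_a$. This map is monotone because $\bar F$ lifts $F$.

Let $X_0$ be the least element, let $X_{\xi+1}=\Phi(X_\xi)$, and take joins at limit ordinals. The sequence increases, so it reaches the least fixpoint $M$ of $\Phi$. Then $\alpha:\bar FM\to M$ is an algebra.

Given $\delta$ and $h$, we show $h:X_\xi\to Y$ by induction on $\xi$. For $\xi=0$, this follows from liftability. At limits it follows from (Ch). At successors, $h$ is the composite
$$X_{\xi+1}\xrightarrow{\alpha^{-1}}\bar FX_\xi\xrightarrow{Fh}\bar FY\xrightarrow{\delta}Y.$$
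Thus $h:M\to Y$. It is the unique homomorphism because $p$ is faithful.

(2) Apply (Dom) to $h$. This gives a monomorphism $m:a'\to a$ and an object $X$ with $hm:X\to Y$. Then
$$h\circ\alpha\circ Fm=\delta\circ F(hm):\bar FX\to Y.$$
By (Dom), $\alpha\circ Fm=m\beta$ for some $\beta:Fa'\to a'$. So $m$ is a homomorphism $(a',\beta)\to(a,\alpha)$.

By initiality there is a homomorphism $r:a\to a'$, and $mr=\mathrm{id}$. Since $m$ is monic, it is invertible. Hence $h=(hm)m^{-1}:mX\to Y$. ∎

**Lemma 1.** *Let $p:\mathcal E\to\mathcal C$ be a refinement between models of linear logic that preserves their structure strictly. Let $(\mathcal C,\mathcal F)$ be a model with fixpoints. Suppose that initial algebras and final coalgebras lift for all liftings of the endofunctors $F(\vec c,-)$ with $F\in\mathcal F$. Then $\mathcal E$ is a model with fixpoints, and $p$ preserves them strictly.*

*Proof.* Let $\bar{\mathcal F}$ consist of all liftings of members of $\mathcal F$. It contains the projections and connectives, and is closed under composition.

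If $\bar F$ lifts $F$, then $\bar F(\vec Z,-)$ lifts $F(p\vec Z,-)$. Choose its initial algebra over the one in $\mathcal C$. For a tuple $\vec g$ of morphisms, $p(\mu\bar F(\vec g))$ satisfies the homomorphism equation that defines $\mu F(p\vec g)$. So $\mu\bar F$ lifts $\mu F$ and belongs to $\bar{\mathcal F}$. The argument for $\nu$ is dual. ∎

## 4. Stable and slack orthogonality categories

**Theorem B.** *Let $\mathcal E$ be $\mathbf T(\mathcal C)$ for a stable orthogonality, or $\mathbf S(\mathcal C)$ for any orthogonality.*

1. *If $\bar F$ lifts $F$, then $\bar F$ has an initial algebra if and only if $F$ does. The same holds for final coalgebras.*
2. *Suppose $\mathcal C$ is a model of linear logic with fixpoints, and its linear logic structure lifts to $\mathcal E$. Then $\mathcal E$ is a model with fixpoints, and the forgetful functor preserves them strictly.*

*Proof.* We claim that every family in a fibre, possibly empty, has a join, and that a map which is a morphism from each member to $Y$ is a morphism from the join to $Y$.

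In the slack case, the join of the pairs $(U_i,V_i)$ is $(\bigcup U_i,\bigcap V_i)$. This pair is slack, and the claim is immediate. In the tight case the join is $(\bigcup X_i)^{\perp\perp}$, and stability gives
$$\Big[\big(\textstyle\bigcup X_i\big)^{\perp\perp},Y^\perp\Big]=\Big[\bigcup X_i,Y^\perp\Big]=\bigcap\,[X_i,Y^\perp].$$

The claim implies (Ch). For the empty family it says that every map is liftable, so (Dom) holds with $m=\mathrm{id}$. The hypotheses are preserved on passing to $\mathcal C^{\mathrm{op}}$ and exchanging $s$ and $t$, so the dual conditions hold too. Theorem A and Lemma 1 now give (2) and the "if" parts of (1).

By the dual of the empty case, every base map into $d$ is a morphism into the greatest element $\top_d$ of $\mathcal E_d$, from any object over its source. Thus every $F$-algebra on $d$ lifts to $\top_d$, and all base homomorphisms into it lift. An initial $\bar F$-algebra therefore lies over an initial $F$-algebra. The coalgebra case is dual. ∎

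For focused orthogonalities this is the theorem of [FGJ23]. Remark 3 below shows that the extension is proper.

## 5. The classification over $\mathbf{Rel}$

Take $s=t=\{*\}$. Maps $s\to A$ and $A\to t$ are subsets of $A$. For a relation $f$, the set $fx$ is the image of $x$, and $yf$ is the preimage of $y$. We repeatedly use the identity
$$fx\cap y=f(x\cap yf)\cap y.\tag{1}$$

We consider two conditions from [HS03]. An orthogonality on $\mathbf{Rel}$ is *precise* if, for all $u\subseteq A$, $v\subseteq B$ and $h\subseteq A\times B$,
$$u\times v\perp h\iff u\perp vh\ \text{ and }\ v\perp hu.$$
We call it *additive* if $fu\perp v\iff u\perp vf$ whenever $f$ is a coproduct injection or a product projection, that is, an inclusion or the converse of one.

For a cardinal $\kappa$, or for $\kappa=\infty$ (no upper bound), define
$$u\perp_\kappa v\iff|u\cap v|<\kappa,\qquad u\perp_\kappa^+v\iff0<|u\cap v|<\kappa.$$
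For an infinite cardinal $\kappa$, let $\mathbf{Fin}_\kappa$ be the tight category of $\perp_\kappa$. Thus $\mathbf{Fin}_\omega$ is the category of finiteness spaces.

**Theorem C.**

1. *The precise additive orthogonalities on $\mathbf{Rel}$ are exactly $\perp_\kappa$ and $\perp_\kappa^+$, where $\kappa$ is $1$, $2$, an infinite cardinal, or $\infty$.*
2. *For each of them other than $\perp_\kappa$ with $\kappa$ singular, every initial algebra or final coalgebra of an endofunctor of $\mathbf{Rel}$ lifts to one of any lifting of that functor to $\mathbf T(\mathbf{Rel})$.*
3. *For every infinite cardinal $\kappa$, $\mathbf{Fin}_\kappa$ is a model of classical linear logic, and the forgetful functor preserves the structure strictly.*
4. *Exactly one of the following holds.*
   * *(a) $\kappa=\omega$. Then $\mathbf{Fin}_\kappa$ is a model with fixpoints, strictly preserved by the forgetful functor, and $\mu X.1\oplus X\not\cong\nu X.1\oplus X$.*
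   * *(b) $\operatorname{cf}\kappa>\omega$. Then $\mathbf{Fin}_\kappa$ is a model with fixpoints, strictly preserved, in which least and greatest fixpoints coincide.*
   * *(c) $\operatorname{cf}\kappa=\omega<\kappa$. Then $1\oplus(-)$ has no initial algebra in $\mathbf{Fin}_\kappa$.*

*In particular, a precise additive orthogonality lifts the fixpoints of all locally continuous functors that have a lifting if and only if it is not $\perp_\kappa$ with $\operatorname{cf}\kappa=\omega<\kappa$.*

### 5.1 Proof of part 1

Let $\perp$ be precise and additive. Apply additivity first to the inclusion $u\subseteq A$, and then to the converse of $u\cap v\subseteq u$. This shows that $u\perp v$ on $A$ if and only if $u\cap v\perp u\cap v$ on the set $u\cap v$. By invariance under bijections, there is a class $K$ of cardinals such that $u\perp v$ if and only if $|u\cap v|\in K$.

The relation $h\cap(u\times v)$ has domain $u\cap vh$ and range $v\cap hu$. So preciseness says exactly that, for every relation $r$,
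$$|r|\in K\iff|\operatorname{dom}r|\in K\text{ and }|\operatorname{ran}r|\in K.\tag{2}$$
Taking graphs of surjections shows that $K\setminus\{0\}$ is an initial segment $[1,\kappa)$ of the positive cardinals. Taking full relations shows that $n\in K$ implies $n^2\in K$. Hence $\kappa$ cannot be finite and greater than $2$.

Conversely, each listed orthogonality is additive and satisfies (2). ∎

### 5.2 Proof of part 2

These orthogonalities are symmetric, so taking converses gives $\mathbf T(\mathbf{Rel})^{\mathrm{op}}\cong\mathbf T(\mathbf{Rel})$. It therefore suffices to verify (Ch) and (Dom), or stability. The cases $\kappa=1$ and $\kappa=\infty$ are focused. In the other cases, call a set *small* if its cardinality is less than $\kappa$.

For $\perp_\kappa$, closed families are downward closed and contain all small sets.

**Lemma 2.** *For $\perp_\kappa$, with $\kappa=2$ or $\kappa$ infinite, the following are equivalent.*

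* *(i) $f:X\to Y$.*
* *(ii) $Y^\perp f\subseteq X^\perp$, and $fe\in Y$ for every small subset $e$ of the source.*
* *(iii) $fX\subseteq Y$, and $ef\in X^\perp$ for every small subset $e$ of the target.*

*Proof.* Clearly (i) implies (ii). Assume (ii), and let $x\in X$ and $y\in Y^\perp$. The set $e=x\cap yf$ is small. By (1), $fx\cap y=fe\cap y$, which is small. So $fx\in Y$, proving (i). The equivalence with (iii) follows by taking converses. ∎

**The case $\perp_\kappa$, with $\kappa=2$ or $\kappa$ regular.** The first condition in (ii) says $X\subseteq(Y^\perp f)^\perp$, and the second does not involve $X$. So $\{X\mid f:X\to Y\}$ is empty or has a greatest element. This gives (Ch).

It also shows that $f$ is liftable to $Y$ exactly when it sends small sets into $Y$. For these $\kappa$, the family $Y$ is closed under unions of fewer than $\kappa$ members. Hence
$$f\text{ is liftable to }Y\iff f\{a\}\in Y\text{ for every }a.$$

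Given any $f:A\to pY$, let $m$ be the inclusion of $A'=\{a\mid f\{a\}\in Y\}$. It is a split monomorphism, and $fm$ is liftable. If $fg$ is liftable and $a\in g\{b\}$, then $f\{a\}\subseteq fg\{b\}\in Y$, so $a\in A'$. Thus $g$ factors through $m$, proving (Dom).

**The case $\perp_\kappa^+$, with $\kappa$ infinite.** The empty family is closed, and every relation is a morphism out of it. This gives (Dom).

Suppose $f:X\to Y$ with $X$ nonempty, and choose $x_0\in X$. For small $e$ we have $x_0\cup e\in X$. Hence $fe\cap y$ is small for every $y\in Y^\perp$.

Put $X_1=(Y^\perp f)^\perp$. For $x\in X_1$ and $y\in Y^\perp$, the set $x\cap yf$ is small and nonempty. By (1), so is $fx\cap y$. Thus $f:X_1\to Y$.

So $\{X\mid f:X\to Y\}$ always has a greatest element, either $\varnothing$ or $X_1$. This gives (Ch).

**The case $\perp_2^+$.** This is the orthogonality of Loader's totality spaces [Loa94]. We check that it is stable.

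Let $f\in[U,V]$, $x\in U^{\perp\perp}$ and $v\in V$. Since $vf\in U^\perp$, we have $x\cap vf=\{a\}$ for some $a$. If $a$ belonged to no member of $U$, then $vf\setminus\{a\}$ would belong to $U^\perp$ and miss $x$, which is impossible. So $a\in u$ for some $u\in U$, and $u\cap vf=\{a\}$. By (1), $fx\cap v=fu\cap v$, which is a singleton. Hence $f\in[U^{\perp\perp},V]$. The other half of stability is symmetric. ∎

**Remark 3.** For $\kappa=2$ or $\kappa$ infinite, neither tight category is fibred over $\mathbf{Rel}$. Let $|A|=\kappa$, and let $g:\{*\}\to A$ and $f:A\to\{*\}$ be the full relations. Put $I=\{\{*\}\}^{\perp\perp}$. Since $fg=\mathrm{id}$, a cartesian lifting $f:X\to I$ would give $g:I\to X$. Then $A$ would belong to both $X$ and $X^\perp$, which is impossible. By self-duality, these categories are not opfibred either.

Moreover $\perp_\omega$ is not stable: the full relation $\{*\}\to\mathbb N$ is not liftable to the family of finite subsets. So finiteness spaces need (Dom) with proper subobjects.

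### 5.3 Proof of part 3

Fix an infinite cardinal $\kappa$. We adapt the constructions of [Ehr05, TV18]. For $\kappa=\omega$, the next lemma is the transport lemma of Tasson and Vaux.

**Lemma 4.** *If $Y$ is closed and a relation $r$ sends small sets into $Y$, then $Z=\{x\mid rx\in Y\}$ is closed.*

*Proof.* Let $x\notin Z$, and choose $y\in Y^\perp$ with $rx\cap y$ not small. For each $b\in rx\cap y$, choose $a_b\in x$ related to $b$. Let $x'$ be the set of these $a_b$.

Since $rx'\supseteq rx\cap y$, we have $rx'\notin Y$. So $x'$ is not small. For $u\in Z$, the set $u\cap x'$ is contained in $\{a_b\mid b\in ru\cap rx\cap y\}$, which is small. Thus $x'\in Z^\perp$. As $x'\subseteq x$, we get $x\notin Z^{\perp\perp}$. ∎

Write $\mathcal M(x)$ for the set of finite multisets over $x$, and $+$ for disjoint union. Define
$$\begin{aligned}
X\otimes Y&=\{w\mid w\subseteq x\times y\text{ for some }x\in X,\ y\in Y\},\\
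X\mathbin{\&}Y&=\{x+y\mid x\in X,\ y\in Y\},\\
!X&=\{w\mid w\subseteq\mathcal M(x)\text{ for some }x\in X\}.
\end{aligned}$$
Coordinate projections, restrictions to summands, and the relation sending a multiset to its elements all preserve smallness. By Lemma 4, and since intersections of closed families are closed, these three families are closed. The units are the unique closed families on $\{*\}$ and $\varnothing$.

We check that the structure maps of $\mathbf{Rel}$ are morphisms, using Lemma 2(iii).

* The associativity, unit, symmetry and Seely isomorphisms are bijections that match the families above.
* Product projections, dereliction and digging are converses of functions, so preimages of small sets are small. They send $x+y$ to $x$ or $y$, $\mathcal M(x)$ to $x$, and $\mathcal M(x)$ into $\mathcal M(\mathcal M(x))$, respectively.
* A pairing $\langle f,g\rangle$ sends $z$ to $fz+gz$. The preimage of a small set $e_1+e_2$ is $e_1f\cup e_2g$, and closed families are closed under finite unions.
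* The relation $f\otimes g$ sends $x\times y$ to $fx\times gy$. A small set $e$ lies in a product $e_1\times e_2$ of small sets. Its preimage meets $x\times y$ inside the small set $(e_1f\cap x)\times(e_2g\cap y)$.
* The relation $!f$ sends $\mathcal M(x)$ into $\mathcal M(fx)$. Let $e$ be a small set of multisets, and let $e_0$ be the small set of their elements. The members of $e(!f)\cap\mathcal M(x)$ are multisets over the small set $e_0f\cap x$. If $\kappa>\omega$, there are fewer than $\kappa$ of these. If $\kappa=\omega$, their sizes are bounded by those occurring in $e$, so there are finitely many.

Finally, by (2), a relation $h$ is a morphism $X\otimes Y\to Z^\perp$ exactly when $h\cap(x\times y\times z)$ is small for all $x\in X$, $y\in Y$, $z\in Z$. The same condition describes the morphisms $X\to(Y\otimes Z)^\perp$. So currying in $\mathbf{Rel}$ restricts to a natural bijection between these sets. Together with the involution $(-)^\perp$, this makes $\mathbf{Fin}_\kappa$ $*$-autonomous.

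All the equations of a Seely category follow from those of $\mathbf{Rel}$ by faithfulness. ∎

### 5.4 Proof of part 4

**(a)** Since $\omega$ is regular, parts 2 and 3 and Lemma 1 give the model. For $1\oplus(-)$, the relational fixpoint is $\mathbb N$. The operator $\Phi$ from the proof of Theorem A fixes both the least closed family (the finite subsets) and the greatest (all subsets). These are therefore the two fixpoints. They are not isomorphic, since isomorphisms in $\mathbf{Rel}$ are bijections.

**(b)** Countable unions of small sets are small. So closed families, and hence hom-sets, are closed under countable unions.

Let $\bar F$ lift a locally continuous $F$ with initial algebra $\alpha$. By the Knaster–Tarski theorem, $\Phi$ has a fixpoint $M$. Then $\alpha:\bar FM\to M$ is invertible. Given $\delta:\bar FY\to Y$, define
$$h_0=\varnothing,\qquad h_{n+1}=\delta\circ Fh_n\circ\alpha^{-1}.$$
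These form an increasing sequence of morphisms $M\to Y$. Their union is a morphism, and it is a homomorphism by local continuity. It is unique by initiality in $\mathbf{Rel}$.

So $M$ is an initial algebra. Since $\alpha^{-1}$ is final in $\mathbf{Rel}$, the dual argument shows that the same $M$ is a final coalgebra. Now apply Lemma 1.

**(c)** Choose cardinals $\kappa_n<\kappa$ with supremum $\kappa$. On $B=\omega\times\kappa$, consider the columns $c_n=\{n\}\times\kappa$, and put $Y=\{c_n\mid n\in\omega\}^{\perp\perp}$.

The family $Y^\perp$ consists of the sets that meet each column in a small set. It contains $\bigcup_n\{n\}\times\kappa_n$, which has cardinality $\kappa$. Therefore $B\notin Y$.

The shift $\sigma(n,\xi)=(n+1,\xi)$ preserves small sets and satisfies $Y^\perp\sigma\subseteq Y^\perp$. By Lemma 2 it is a morphism $Y\to Y$. Together with $c_0:1\to Y$, it defines an algebra $1\oplus Y\to Y$.

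Suppose $\alpha:1\oplus X\to X$ were initial. By Lambek's lemma, $\alpha$ is invertible, hence a bijection of underlying sets. Put $a_0=\alpha(*)$ and $a_{n+1}=\alpha(a_n)$. The homomorphism $h:X\to Y$ satisfies $h\{a_n\}=c_n$.

The set $e=\{a_n\mid n\in\omega\}$ is small because $\kappa>\omega$, so $e\in X$. But $he=B\notin Y$, a contradiction. ∎

The last sentence of Theorem C follows from parts 1 and 2 and the arguments for (b) and (c).

## 6. All web models have fixpoints

Infinite matrices over a field cannot be composed in general. So finiteness spaces over a field [Ehr05] and Köthe spaces [Ehr02] are not presented as refinements of a category of matrices. We treat them directly, within the framework of [TW26].

### 6.1 The models

Let $R_+$ be a *strong partial commutative rig*. This is a commutative multiplicative monoid with partially defined countable sums, satisfying three conditions:

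* singleton families sum to their element;
* for any partition of a family, the family is summable if and only if all blocks and the family of block sums are summable, and then the totals agree;
* multiplication distributes over existing sums.

Fix a nonempty $\mathfrak B\subseteq R_+$ that is downward closed for the preorder $r\le r+r'$. For vectors over the same index set, put $x\perp x'$ if $\sum_ax_ax'_a$ exists and lies in $\mathfrak B$.

A set of vectors is a *covering* if every coordinate is invertible in some member. A *space* $X$ is a countable set $|X|$, its *web*, with a closed set $PX\subseteq R_+^{|X|}$ such that $PX$ and $(PX)^\perp$ are coverings.

The scalars $R$ are either $R_+$ itself, or a partial commutative rig with an *absolute value* into $R_+$. The latter is a multiplicative map that vanishes only at $0$, preserves and reflects summability, and satisfies the triangle inequality. A morphism $X\to Y$ is an $R$-matrix $f$ whose entrywise absolute value satisfies
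$$|f|\perp x\otimes y'\qquad\text{for all }x\in PX,\ y'\in(PY)^\perp.\tag{3}$$

Tasson and Walch show that this category is a model of classical linear logic, with the following structure.

* Negation is $X^\perp=(|X|,(PX)^\perp)$, and it transposes matrices.
* The space $X\mathbin{\&}Y$ has web $|X|+|Y|$ and points $PX\times PY$.
* The space $X\otimes Y$ has web $|X|\times|Y|$ and points $\{x\otimes y\mid x\in PX,\ y\in PY\}^{\perp\perp}$.
* The web of $!X$ consists of the finite multisets on whose elements some single $x\in PX$ is invertible. Its points are $\{x^!\mid x\in PX\}^{\perp\perp}$, where $x^!_{[a_1,\dots,a_k]}=\prod_ix_{a_i}$.
* On morphisms, $\&$ and $\otimes$ are the block sum and the Kronecker product. The entry $(!f)_{m,n}$ is the usual polynomial in the $f_{ab}$ with $a\in m$ and $b\in n$. This polynomial depends only on $m$ and $n$.

We also use their predual characterisation of morphisms:

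**(P)** If $Q$ is a covering with $Q^{\perp\perp}=PX$, it suffices to check (3) for $x\in Q$.

Indeed, fix $y'$. The covering property implies that the sums $z_a=\sum_b|f_{ab}|y'_b$ exist. Condition (3) then reads $x\perp z$, which passes from $Q$ to $Q^{\perp\perp}$.

Examples include coherence spaces and probabilistic coherence spaces. Finiteness spaces over a field arise when $R_+=\mathfrak B$ is the Boolean rig with only finitely supported sums. Köthe spaces arise from $R_+=\mathfrak B=[0,\infty)$ with $R=\mathbb R$ or $\mathbb C$.

**Theorem D.** *Every such web model is a model of linear logic with fixpoints.*

### 6.2 Local functors

Write $Q{\upharpoonright}W$ for the set of restrictions to $W$ of the vectors in $Q$. A vector on $W$ is orthogonal to $Q{\upharpoonright}W$ exactly when its extension by zero lies in $Q^\perp$. Also, $Q^\perp$ is closed under setting coordinates to zero, because $\mathfrak B$ is downward closed. Hence
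$$(Q{\upharpoonright}W)^\perp=Q^\perp{\upharpoonright}W.\tag{4}$$
In particular, $X{\upharpoonright}W=(W,PX{\upharpoonright}W)$ is a space for every $W\subseteq|X|$, and restriction commutes with negation.

Write $X\preceq Y$ if $|X|\subseteq|Y|$ and $X{\upharpoonright}W=Y{\upharpoonright}W$ for every **finite** $W\subseteq|X|$. This is a preorder, and it is symmetric on spaces with equal webs. By (4), $X\preceq Y$ if and only if $X^\perp\preceq Y^\perp$.

Call a covariant functor $G$ of several variables *local* if it has the following properties, read componentwise on tuples.

* **(L1)** If $X\preceq Y$, then $GX\preceq GY$.
* **(L2)** Every element of $|GX|$ lies in $|G(X{\upharpoonright}W)|$ for some finite $W$.
* **(L3)** If $X\preceq X'$ and $Y\preceq Y'$, and a morphism $f:X\to Y$ is the restriction of a morphism $f':X'\to Y'$, then $Gf$ is the restriction of $Gf'$.

Condition (L2) is in the spirit of Girard's variable types [Gir86]. By (L1), it extends from elements to finite subsets of $|GX|$.

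**Lemma 5.** *Local functors include the constants, the projections, $\&$, $\otimes$ and $!$. They are closed under composition and under the duality $G^\perp(X)=G(X^\perp)^\perp$.*

*Proof.* The claims for constants and projections are immediate.

For $G\in\{\&,\otimes,!\}$, conditions (L2) and (L3) follow from the formulas above. Moreover, $G(X{\upharpoonright}W)$ is the restriction of $GX$ to $|G(X{\upharpoonright}W)|$. This is clear for $\&$. For $\otimes$ and $!$ it holds for the generating vectors, and hence for their closures by (4).

Now let $X\preceq Y$, and let $V\subseteq|GX|$ be finite. Choose a finite $W$ with $V\subseteq|G(X{\upharpoonright}W)|$. Since $X{\upharpoonright}W=Y{\upharpoonright}W$, we get $V\subseteq|GY|$ and $GX{\upharpoonright}V=GY{\upharpoonright}V$. This proves (L1).

Duality preserves all three conditions, and composition preserves (L1) and (L3). For (L2), let $a\in|G(HX)|$. Choose a finite $V$ with $a\in|G(HX{\upharpoonright}V)|$, and then a finite $W$ with $V\subseteq|H(X{\upharpoonright}W)|$. By (L1) for $H$,
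$$HX{\upharpoonright}V=H(X{\upharpoonright}W){\upharpoonright}V\preceq H(X{\upharpoonright}W).$$
By (L1) for $G$, we get $a\in|G(H(X{\upharpoonright}W))|$. ∎

### 6.3 Construction of the fixpoints

Write $X\sqsubseteq Y$ if $X\preceq Y$ and the inclusion matrix is a morphism $X\to Y$. The latter condition means $PX\subseteq PY$, with vectors extended by zero. For relational finiteness spaces, this is the finiteness inclusion of [TV18].

Local functors preserve $\sqsubseteq$ and the corresponding inclusion matrices. To see this, apply (L3) to the inclusion and $\mathrm{id}_Y$.

**Lemma 6.** *Let $(X_i)$ be a nonempty $\sqsubseteq$-chain whose webs have countable union. Then*
$$X=\Big(\bigcup|X_i|,\ \big(\textstyle\bigcup PX_i\big)^{\perp\perp}\Big)$$
*is a space. It is the $\sqsubseteq$-supremum of the chain and its colimit.*

*Proof.* The set $Q=\bigcup PX_i$ is a covering. For finite $W\subseteq|X_i|$ we have $Q{\upharpoonright}W=PX_i{\upharpoonright}W$: earlier members of the chain are included in $X_i$, and later ones agree with it on $W$. By (4),
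$$Q^\perp{\upharpoonright}W=(PX_i)^\perp{\upharpoonright}W,\qquad Q^{\perp\perp}{\upharpoonright}W=PX_i{\upharpoonright}W.$$
The first equality, for singletons $W$, shows that $Q^\perp$ is a covering. So $X$ is a space. The second gives $X_i\sqsubseteq X$.

The matrices of a cocone glue to a unique matrix on $|X|$, and this matrix is a morphism by (P). So $X$ is the colimit.

Finally, suppose $X_i\sqsubseteq Y$ for all $i$. The inclusion $X\to Y$ is a morphism by the colimit property. Also $X\preceq Y$, because every finite subset of $|X|$ lies in some $|X_i|$. ∎

*Proof of Theorem D.* Let $G(Z,X)$ be local, where $Z$ is a tuple of parameters. Fix $Z$ and write $H=G(Z,-)$, which is local by Lemma 5.

**Existence of the initial algebra.** Let $M_0$ be the space with empty web, which is initial. Put $M_{\xi+1}=HM_\xi$, and use Lemma 6 at limit ordinals. Since $H$ preserves $\sqsubseteq$ and limit stages are suprema, the sequence is $\sqsubseteq$-increasing as far as it is defined. It is defined at least up to $\omega+1$.

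Let $a\in|HM_\omega|$. By (L2), $a\in|H(M_\omega{\upharpoonright}W)|$ for some finite $W$, and $W\subseteq|M_n|$ for some finite $n$. Then $M_\omega{\upharpoonright}W\preceq M_n$, so $a\in|M_{n+1}|$. Thus $HM_\omega$ and $M_\omega$ have the same web. Since $M_\omega\preceq HM_\omega$, it follows that $HM_\omega\preceq M_\omega$.

By induction, every $M_\xi$ with $\xi\ge\omega$ is defined and has web $|M_\omega|$. At successors, $M_\xi\preceq M_\omega$ gives $M_{\xi+1}\preceq HM_\omega\preceq M_\omega$. At limits, the union of the webs is the countable set $|M_\omega|$, so Lemma 6 applies.

The sets $PM_\xi$ now increase inside a fixed set, so they stabilise. We obtain a space $M$ with $HM=M$. Our sequence is the initial chain of $H$, and one of its connecting maps is the identity. By Adámek's theorem [Adá74], $\mathrm{id}:HM\to M$ is an initial algebra.

**Locality of $\mu G$.** Let $Z$ vary. The finite stages $M_{n+1}(Z)=G(Z,M_n(Z))$ are local functors by Lemma 5. We have shown that
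$$M_n(Z)\preceq\mu G(Z),\qquad|\mu G(Z)|=\bigcup_{n<\omega}|M_n(Z)|.$$
Every finite subset of this web lies in a finite stage. So (L1) and (L2) pass from the $M_n$ to $\mu G$.

On morphisms, $\mu G(f)=G(f,\mu G(f))$, because the structure maps are identities. By induction on $n$, using (L3) for $G$, the matrix $M_n(f)$ is the restriction of $\mu G(f)$. Every entry of $\mu G(f)$ occurs in one of these restrictions. So (L3) also passes to $\mu G$.

**Conclusion.** By duality, $\nu G=(\mu(G^\perp))^\perp$ gives final coalgebras and is local. Let $\mathcal F$ consist of the mixed-variance functors that become local when their contravariant positions are composed with $(-)^\perp$. By Lemma 5 and the above, $\mathcal F$ has all the properties required in Section 2. ∎

**Remark 7.** The transfinite stages are needed. In relational finiteness spaces, let $N$ be $\mathbb N$ with its finite subsets, and let $HX=1\oplus(N\multimap X)$. The web of $M_\omega$ is the set of finite words over $\mathbb N$, and its finitary sets are those of bounded word length. But $\{n0^n\mid n\in\mathbb N\}$ is finitary in $HM_\omega$. So the initial chain does not converge at $\omega$, although its webs do.
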